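# Fusion of modal logics can cost a full exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decidability transfers from two normal modal logics to their fusion, but the general decision procedures add an exponential. It has been open whether this is necessary, and in particular whether PSPACE- or EXPTIME-completeness transfers. We show that neither does. There is a PSPACE-complete, locally tabular extension of S4 whose fusions with K, with S5 and with itself are EXPSPACE-complete. There is also an EXPTIME-complete one for which these fusions are 2EXPTIME-complete. More generally, for each of the usual classes from $\Sigma^p_4$ upwards, a single test logic jumps by an exponential when fused with any logic that does not contain $p\to\Box p$. Hence exactly four unimodal logics can be fused with every logic of the class without leaving it.

## 1. Introduction

The *fusion* $L_1\otimes L_2$ of two normal modal logics, written with different boxes, is the least normal bimodal logic containing both. Let $\mathrm{Sat}(L)=\{\varphi:\neg\varphi\notin L\}$.

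### Previous results

Fusions of consistent logics are conservative over their components (Thomason [16]). They preserve Kripke completeness and the finite model property (Kracht and Wolter [10], Fine and Schurz [4]), and they preserve decidability (Wolter [17]). Decidability transfer extends to description logics and non-normal logics [1, 2]. It can fail for first-order modal logics with equality [9].

The general decision procedures add one exponential to the complexity of the components. The known lower bounds are much weaker.

- Satisfiability is NP-complete for S5 (Ladner [12]) and PSPACE-complete for S5 ⊗ S5 (Halpern and Moses [6]).
- Spaan (Hemaspaandra) [7, 15] classified such jumps to PSPACE. She also showed, under additional assumptions on the components, that complexity can increase only when the components lie below PSPACE.

Whether the exponential is unavoidable, and whether PSPACE- or EXPTIME-completeness transfers in general, is recorded as open in Kurucz's chapter of the *Handbook of Modal Logic* [11]; see also [5, Chapter 4]. Baader, Lutz, Sturm and Wolter [2] likewise leave open a matching lower bound for their procedures. To my knowledge, the largest jump previously established for propositional normal modal logics is from NP to PSPACE.

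### New results

Call a unimodal logic *trivial* if it contains $p\to\Box p$. There are four trivial logics: the logics of the two one-point frames, their intersection, and the inconsistent logic (see Lemma 12). Consider the following pairs of classes.

| $\mathcal C$ | $\mathcal C^+$ |
|---|---|
| $\Sigma^p_k$, $k\ge4$ | $\Sigma_k\text{-TIME}(2^{\mathrm{poly}})$ |
| PSPACE | EXPSPACE |
| $k$-EXPTIME, $k\ge1$ | $(k+1)$-EXPTIME |
| $k$-NEXPTIME, $k\ge1$ | $(k+1)$-NEXPTIME |
| $k$-EXPSPACE, $k\ge1$ | $(k+1)$-EXPSPACE |

**Theorem 1.** For each pair in the table there is a normal unimodal logic $T$ with the following properties.

1. $T$ is determined by finite partial orders of depth three and has the polynomial model property.
2. $\mathrm{Sat}(T)$ is $\mathcal C$-complete.
3. For every nontrivial normal unimodal logic $L$, $\mathrm{Sat}(T\otimes L)$ is $\mathcal C^+$-hard. It is $\mathcal C^+$-complete if $\mathrm{Sat}(L)\in\mathcal C$.

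The theorem uses no complexity assumption, and $L$ need not be Kripke complete. One may take $L$ to be K, S5 or $T$ itself. By (1), $T$ extends S4 and Grz and is locally tabular (see [3]).

**Theorem 2.** Let $\mathcal C$ and $T$ be as in Theorem 1. For a normal unimodal logic $L$, the following are equivalent.

1. $\mathrm{Sat}(L'\otimes L)\in\mathcal C$ for every normal unimodal $L'$ with $\mathrm{Sat}(L')\in\mathcal C$.
2. $\mathrm{Sat}(T\otimes L)\in\mathcal C$.
3. $L$ is trivial.

Below $\Sigma_4^p$ we use a standard hypothesis from derandomization (cf. [13]).

**Theorem 3.** Suppose that some language in $\mathrm{DTIME}(2^{O(n)})$ requires nondeterministic circuits of size $2^{\Omega(n)}$ at all large lengths. Then Theorems 1 and 2 also hold for $\Sigma^p_k$ with $k=1,2,3$. In particular, there is then a logic $T$ with $\mathrm{Sat}(T)$ NP-complete and $\mathrm{Sat}(T\otimes\mathrm{S5})$ NEXPTIME-complete.

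### Method

We adapt the *test theories* of Przybocki, Toledo and Zohar [14], who study decidability of disjoint combinations of first-order theories. A test theory stores a hard problem in the existence of certain models. Its own formulas cannot isolate these models, but a partner theory can. In [14] this determines which theories can be combined with a whole class, often by a single "complete" test theory. Theorem 2 says that $T$ is complete in the same sense.

In [14] the partner isolates models by cardinality. This is unavailable in modal logic, where models are closed under disjoint unions. We use circuit complexity instead.

Each of our main frames carries a set of words. An *honest* frame carries only words from a fixed language $Q$. A *decoy* also carries a false word. To exclude all decoys, a unimodal formula must describe a truth table of exponential circuit complexity, so it must be exponentially long. With a second modality, the words of one frame can be verified by smaller frames, recursively. This takes a formula of only polynomial length.

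## 2. Preliminaries

Formulas are built from countably many variables and $\top$ using $\neg$, $\wedge$ and diamonds. All logics are normal. An *$L$-model* is a Kripke model in which every theorem of $L$ is true at every point. By the canonical model construction, $\varphi\in\mathrm{Sat}(L)$ iff $\varphi$ is true at a point of an $L$-model. Reinterpreting variables by definable sets turns $L$-models into $L$-models.

For a set $X$ of binary words, $X^{=n}$, $X^{\le n}$ and $X^{<n}$ denote its restrictions by length, and $\overline X$ is its complement. Put $\mathrm{pad}(X)=\{x01^{2^{|x|}}:x\in X\}$. Reductions are polynomial-time many-one reductions.

A *guess-and-check algorithm over* languages $X_1,\dots,X_r$ is a nondeterministic algorithm in which each branch either rejects or outputs a list of assertions "$w\in X_i$". It accepts if some branch outputs only true assertions. We use three standard facts, valid for all pairs in the table and also for $\Sigma^p_1,\Sigma^p_2,\Sigma^p_3$.

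- **(C1)** $\mathcal C$ has a complete language, and $\mathcal C^+$ has a complete language $A$ with $\mathrm{pad}(A)\in\mathcal C$.
- **(C2)** A guess-and-check algorithm over languages in $\mathcal C$ accepts a language in $\mathcal C$ if it runs in polynomial time. It accepts a language in $\mathcal C^+$ if it runs in time $2^{\mathrm{poly}}$.
- **(C3)** No $\mathcal C^+$-hard language is in $\mathcal C$, by the hierarchy theorems.

### Incompressible languages

A nondeterministic circuit accepts an input if some setting of its guess bits makes it output 1. Gates have fan-in at most two, and size counts all nodes. Call a language $H$ *incompressible* if there is $\varepsilon>0$ such that, for all large $j$, no nondeterministic circuit of size at most $2^{\varepsilon j}$ accepts exactly $H^{=j}$.

The next lemma is a standard argument in the style of Kannan [8].

**Lemma 4.** There is an incompressible $H$ with $\mathrm{pad}(H),\mathrm{pad}(\overline H)\in\Sigma^p_4$.

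*Proof.* Call a truth table of length $2^j$ *easy* if it is the table of a nondeterministic circuit of size at most $2^{j/2}$. There are $2^{O(j2^{j/2})}$ such circuits, so for large $j$ some table is not easy. Let $H^{=j}$ be given by the lexicographically first such table, and let it be empty if there is none.

Being easy is a $\Sigma_2^p$ property of the table: guess a circuit and an accepting guess for each 1-entry, then check universally that no 0-entry has an accepting guess. So it is a $\Sigma^p_3$ question whether a given prefix extends to a non-easy table of length $2^j$, with this length given in unary. Prefix search therefore computes $H^{=j}$ in time $2^{O(j)}$ with a $\Sigma^p_3$ oracle. ∎

### Gluing

The next lemma uses the atomless Boolean algebra method of Thomason [16] and Wolter [17]. Suppose the points of a model are coloured by a map $c$. The *$R$-profile* of a point $w$ is the pair $(c(w),\{c(w'):wRw'\})$.

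**Lemma 5.** Let $I$ be a finite nonempty set of colours, and let $v$ assign a set of variables to each colour. For $i=1,2$, let $\mathcal M_i$ be a finite family of $L_i$-models coloured by $I$. Assume that the colour classes in each model are definable, and that each colour occurs in both families.

Then there is an $L_1\otimes L_2$-model $(W,R_1,R_2,V)$ and a surjection $c:W\to I$ such that:

- the variables true at $w$ are those in $v(c(w))$;
- for $i=1,2$, every $R_i$-profile is the profile of some point in $\mathcal M_i$.

*Proof.* Let $\mathfrak A_i$ be the product of the modal algebras of definable sets of the models in $\mathcal M_i$. It is countable and validates $L_i$. Let $\mathfrak B_i$ be the subalgebra of $\mathfrak A_i^{\omega}$ consisting of the periodic sequences. It is countable, validates $L_i$, and contains $\mathfrak A_i$ as the constant sequences. It is atomless, since replacing every second period of a nonzero sequence by zeros gives a smaller nonzero element.

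The colour classes $[a]_i$, for $a\in I$, partition the unit of $\mathfrak B_i$ into nonzero elements. The Boolean algebras below $[a]_1$ and below $[a]_2$ are countable and atomless, hence isomorphic. Combining these isomorphisms, we identify the Boolean reducts of $\mathfrak B_1$ and $\mathfrak B_2$ so that $[a]_1=[a]_2=:[a]$. The resulting bimodal algebra validates $L_1\otimes L_2$.

Give the variable $p$ the value $\bigvee\{[a]:p\in v(a)\}$, and pass to the ultrafilter model. By the Jónsson–Tarski representation, a formula is true at an ultrafilter iff its value belongs to that ultrafilter. So this is an $L_1\otimes L_2$-model. Let $c(w)$ be the unique $a$ with $[a]\in w$. The map $c$ is onto because each $[a]$ is nonzero.

If $w$ has $R_i$-profile $(a,J)$, then $w$ contains
$$[a]\wedge\bigwedge_{b\in J}\Diamond_i[b]\wedge\bigwedge_{b\in I\setminus J}\neg\Diamond_i[b].$$
This element of $\mathfrak A_i$ is therefore nonzero, so some point in $\mathcal M_i$ has profile $(a,J)$. ∎

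## 3. The test logic

### Frames that store strings

A *three-level frame* is a finite reflexive partial order consisting of a least point (the *root*), a nonempty antichain of *middle points*, and a set $U$ of maximal points (the *tops*). These three parts are disjoint, and each middle point lies below at least one top. Write $U(x)$ for the set of tops $\ge x$. The frame is *saturated* if $U(e)=U$ for some middle point $e$.

For $m\ge4$ and $Z\subseteq\{0,1\}^m$, let $F(m,Z)$ be the three-level frame with $U=\{1,\dots,2m\}$ and one middle point $e$ for each of the following sets $U(e)$:

- $U\setminus\{i\}$, for $i\in U$;
- $\{i,i+1\}$, for $1\le i<2m$;
- $\{1,2,3\}$;
- $Y_z=\{2i-1+z_i:1\le i\le m\}$, for $z\in Z$.

We call the point for $Y_z$ the *data point of $z$*. The four kinds of sets have the distinct sizes $2m-1$, $2$, $3$ and $m$. The *standard valuation* makes $p_i$ true exactly at top $i$.

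We need a short formula that recognizes these frames, in the spirit of Jankov–Fine formulas (see [3]). For a given $m$, let the indices of the $p_i$ range over $\{1,\dots,2m\}$, and put
$$\mathsf{top}=\bigvee_i p_i,\qquad \mathsf{all}=\bigwedge_i\Diamond p_i,\qquad \mathsf{sees}_Y=\bigwedge_{i\in Y}\Diamond p_i\wedge\bigwedge_{i\notin Y}\neg\Diamond p_i .$$
Let $\Omega_m$ be the conjunction of

- **(a)** $\Box\Diamond\mathsf{top}\ \wedge\ \Box\bigwedge_{i<j}\neg(p_i\wedge p_j)\ \wedge\ \Box\bigwedge_i(p_i\to\Box p_i)$;
- **(b)** $\mathsf{all}\ \wedge\ \Box\big(\mathsf{all}\to\Diamond(\neg\mathsf{all}\wedge\neg\mathsf{top})\big)$;
- **(c)** $\Diamond\mathsf{sees}_{\{1,2,3\}}\ \wedge\ \bigwedge_{i<2m}\Diamond\mathsf{sees}_{\{i,i+1\}}$.

It has $O(m^2)$ symbols. By inspection, it is true at the root of $F(m,Z)$ under the standard valuation.

**Lemma 6.** Let $F$ be saturated or of the form $F(m',Z)$. Suppose $\Omega_m$ is true at a point $w$ of a model on $F$. Then $F$ is not saturated, $m'=m$, and $w$ is the root. Moreover, for all points $x$ and all $i\le 2m$,
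$$x\models\Diamond p_i\iff i\in U(x).$$

*Proof.* By (a), each top above $w$ satisfies exactly one $p_i$. Suppose a non-root point $x\ge w$ satisfies $\mathsf{all}$. Every successor of $x$ is $x$ itself or a top, so none satisfies $\neg\mathsf{all}\wedge\neg\mathsf{top}$. This contradicts (b). Hence $w$ is the root, and no other point satisfies $\mathsf{all}$.

Let $\pi(u)$ be the index of the $p_i$ true at the top $u$. By (a), $x\models\Diamond p_i$ iff $i\in\pi(U(x))$. So $\pi$ maps $U$ onto $\{1,\dots,2m\}$, while for a middle point $e$ it does not map $U(e)$ onto this set. In particular, $F$ is not saturated. Taking $U(e)=U\setminus\{u\}$ shows that no other top has the value $\pi(u)$. Thus $\pi$ is a bijection and $m'=m$.

By (c), $\pi^{-1}$ sends each pair $\{i,i+1\}$ to a two-element set of the form $U(x)$, hence to a pair of consecutive numbers. So $\pi^{-1}$ is an automorphism of the path $1,\dots,2m$, that is, the identity or the reversal. By (c) it also fixes $\{1,2,3\}$, the only three-element set of the form $U(x)$. So it is the identity. ∎

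Put
$$\beta_i=\Diamond p_{2i},\qquad \mathsf{data}_m=\bigwedge_{i\le m}(\Diamond p_{2i-1}\leftrightarrow\neg\Diamond p_{2i}).$$
In the situation of Lemma 6, $\mathsf{data}_m$ holds exactly at the data points. At the data point of $z$, the truth values of $\beta_1,\dots,\beta_m$ spell $z$.

### Honest frames and decoys

Fix an incompressible language $H$ and arbitrary languages $A$ and $B$. The language $A$ will make the fusion hard. The language $B$ serves only to make $\mathrm{Sat}(T)$ complete for its class. Put
$$G=\{0u:u\in H\},\qquad Q=G\cup\{1x:x\in A\}.$$

Let $n\ge2$ and $D\subseteq\{0,1\}^{\le n}$.

- The pair $(n,D)$ is *honest* if $G^{\le n}\subseteq D\subseteq Q$.
- A *lie* of $(n,D)$ is a word $\sigma=0u\in D$ such that $u\notin H$, $|\sigma|<n$ and $G^{<|\sigma|}\subseteq D$. The pair is a *decoy* if it has a lie.
- The pair is *admissible* if it is honest or a decoy.

A lie is shorter than $n$ and is not in $Q$. Therefore:
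$$\text{if }(n,D)\text{ is admissible and }D^{<n}\subseteq Q,\text{ then }D\subseteq Q.\tag{1}$$

For $n\ge1$ and $|\sigma|\le n$, let $\mathrm{code}_n(\sigma)=\sigma10^{2n-1-|\sigma|}\in\{0,1\}^{2n}$. This map is injective. For $n\ge2$, bit $n+1$ of the code is 0 iff $|\sigma|<n$, and in that case $\mathrm{code}_n(\sigma)=\mathrm{code}_{n-1}(\sigma)00$. Write $F_n(D)=F(2n,\mathrm{code}_n(D))$.

**Definition.** $T=T(H,A,B)$ is the set of formulas valid in all of the following frames:

- **(F1)** the saturated three-level frames;
- **(F2)** $F_n(D)$, for admissible $(n,D)$;
- **(F3)** $F(2|x|+5,\{x10^{|x|+4}\})$, for $x\in B$.

The parameter $m$ is even in (F2) and odd in (F3). Given $x$, put $z=x10^{|x|+4}$. By Lemma 6,
$$x\in B\iff\Omega_{|z|}\wedge\Diamond\mathsf{sees}_{Y_z}\in\mathrm{Sat}(T).\tag{2}$$

## 4. The test logic alone

We show that satisfiability of a formula of length $s$ depends on $H$ and $A$ only at lengths $O(\log s)$.

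**Lemma 7.** There is a positive integer $\kappa$, depending only on $H$, such that the following holds. Let $\varphi\in\mathrm{Sat}(T)$ have length at most $s$, where $s\ge2$, and let $j=\kappa\lceil\log_2s\rceil$. Then $\varphi$ is satisfiable in one of the following frames:

1. a saturated frame with at most $(s+2)^2$ points;
2. a frame (F3) with at most $s$ tops;
3. $F_n(D)$, where $4n\le s$, $n\le j$, and $(n,D)$ is honest;
4. $F_n(D)$, where $4n\le s$, $|D|\le s+2^j$, and $(n,D)$ has a lie of length at most $j$.

*Proof.* Take a model of $\varphi$ on one of the defining frames $F$. Let $\mathrm{Sub}$ be the set of subformulas of $\varphi$.

A *sample* of a set $X$ of points is a subset of size at most $s$, nonempty if $X$ is, such that each formula of $\mathrm{Sub}$ true somewhere in $X$ is true somewhere in the subset. Every set has a sample. We use the usual selection principle: deleting points preserves the truth values of $\mathrm{Sub}$ at the remaining points, provided that each $\Diamond\psi\in\mathrm{Sub}$ true at a remaining point keeps a witness.

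**Case 1: $F$ is saturated or has more than $s$ tops.** Let $U_0$ be a sample of $U$. Some middle point $e_*$ has $U_0\subseteq U(e_*)$. This is clear if $F$ is saturated. Otherwise, take the point for $U\setminus\{i\}$ with $i\notin U_0$.

Enlarge $U(e_*)$ to $U$. Since $U_0$ is a sample, induction on formulas shows that no truth value of $\mathrm{Sub}$ changes. Now keep only:

- the root, $e_*$ and $U_0$;
- a sample of the middle points;
- for each $e$ in that sample, a sample of $U(e)$.

The selection principle applies, and $\varphi$ remains true somewhere. The resulting frame is saturated and has at most $s^2+2s+2$ points, which gives outcome 1.

**Case 2: $F$ is not saturated and has at most $s$ tops.** A frame (F3) gives outcome 2. So let $F=F_n(D)$, with $4n\le s$. Let $D_0\subseteq D$ be the set of words of a sample of the data points. By the selection principle, we may delete any data points outside this sample, and $\varphi$ remains true somewhere.

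If $(n,D)$ has a lie $\sigma$ of length at most $j$, keep only the data points for $D_0\cup G^{<|\sigma|}\cup\{\sigma\}$. This gives outcome 4. If $(n,D)$ is honest and $n\le j$, we have outcome 3.

Otherwise, either $(n,D)$ is honest with $n>j$, or it has a lie longer than $j$. In both situations,
$$n>j\quad\text{and}\quad G^{\le j}\subseteq D .$$
We will insert a new lie of length $j$.

Let $u\in\{0,1\}^{j-1}$, and let $\alpha$ be an assignment to the variables of $\varphi$. Consider a new middle point with valuation $\alpha$ whose set of tops is $Y_{\mathrm{code}_n(0u)}$. Truth at this point depends only on $u$, $\alpha$ and the fixed valuation of the tops.

Call $u$ *addable* if, for some $\alpha$, the new point falsifies every $\psi$ such that $\Diamond\psi\in\mathrm{Sub}$ is false at the root. Inserting such a point changes no truth value of $\mathrm{Sub}$ at the old points, because the root is the only old point that sees it. Every $u\in H^{=j-1}$ is addable: we have $0u\in D$, so we can copy the valuation of its data point.

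The set of addable words is accepted by a nondeterministic circuit of size $O(s^2)$, with an absolute constant. The circuit reads $u$, guesses $\alpha$, and evaluates the subformulas at the new point. The value of $\Diamond\psi$ is the disjunction of the value of $\psi$ and of the conditions "$i\in Y_{\mathrm{code}_n(0u)}$", taken over the at most $s$ tops $i$ at which $\psi$ is true. Each such condition is a constant, a bit of $u$, or a negated bit of $u$. Finally, the circuit checks that the required formulas are false.

Since $H$ is incompressible, we can fix $\kappa$ so large that, for every $s\ge2$, no circuit of this size accepts exactly $H^{=j-1}$. Hence some addable $u$ is not in $H$.

Keep only the data points for $D_0\cup G^{<j}$, and insert the new point for $0u$ unless $0u\in D_0$. This gives a model of $\varphi$ on $F_n(D')$, where $D'=D_0\cup G^{<j}\cup\{0u\}$. The word $0u$ has length $j<n$, so it is a lie of $(n,D')$. We have outcome 4. ∎

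**Proposition 8.** $T$ has the polynomial model property. Moreover, $\mathrm{Sat}(T)$ has a polynomial-time guess-and-check algorithm over $B$, $\mathrm{pad}(A)$, $\mathrm{pad}(H)$ and $\mathrm{pad}(\overline H)$.

*Proof.* All frames listed in Lemma 7 are defining frames of $T$. They have polynomial size because $2^j=s^{O(1)}$. Guess a description of such a frame and a valuation, and check that $\varphi$ is true somewhere. It remains to verify that the frame is of the claimed kind.

Kind 1 is checked directly. Kind 2 needs one assertion $x\in B$. For kinds 3 and 4, guess $H^{<j}$ and assert each entry using $\mathrm{pad}(H)$ or $\mathrm{pad}(\overline H)$. This table suffices to check kind 4. For kind 3, also assert $x\in A$ for each $1x\in D$, using $\mathrm{pad}(A)$. All padded words have length $O(2^j)$. ∎

## 5. The test logic with a partner

Write $\Box,\Diamond$ for the modalities of $T$, and $\blacksquare,\blacklozenge$ for those of the partner $L$. We define formulas $\Phi_n$ using further variables $r,q_1,q_2,\dots$. Their purpose is to certify that $q_1\dots q_{2n}$ spells the code of a word in $Q^{\le n}$.

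Let $\Phi_1$ be a Boolean formula saying that $q_1q_2\in\mathrm{code}_1(Q^{\le1})$. For $n\ge2$, put
$$\mathsf{link}_n=\blacklozenge(r\wedge\Phi_{n-1})\wedge\bigwedge_{i\le2n-2}\Big(\big(\beta_i\to\blacksquare(r\to q_i)\big)\wedge\big(\neg\beta_i\to\blacksquare(r\to\neg q_i)\big)\Big).$$
Let $\Phi_n$ be the conjunction of

- **(i)** $\Omega_{2n}$;
- **(ii)** $\bigwedge_{i\le2n}\big((q_i\to\Box q_i)\wedge(\neg q_i\to\Box\neg q_i)\big)$;
- **(iii)** $\Diamond\big(\mathsf{data}_{2n}\wedge\bigwedge_{i\le2n}(\beta_i\leftrightarrow q_i)\big)$;
- **(iv)** $\Box\big(\mathsf{data}_{2n}\wedge\neg\beta_{n+1}\to\mathsf{link}_n\big)$.

The formula $\Phi_{n-1}$ occurs only once in $\Phi_n$. So $\Phi_n$ has $O(n^3)$ symbols and can be constructed in time polynomial in $n$.

**Lemma 9.** If $\Phi_n$ is true at a point $w$ of a $T\otimes L$-model, then at $w$ the variables $q_1\dots q_{2n}$ spell $\mathrm{code}_n(\sigma)$ for some $\sigma\in Q^{\le n}$.

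*Proof.* We use induction on $n$. The case $n=1$ holds by definition, so let $n\ge2$.

For $z\in\{0,1\}^{2n}$, let $\delta_z$ say that $\mathsf{data}_{2n}$ holds and that $\beta_1\dots\beta_{2n}$ spells $z$. By Lemma 6, the formula
$$\Omega_{2n}\to\bigvee_{D:\ (n,D)\text{ admissible}}\Big(\bigwedge_{z\in\mathrm{code}_n(D)}\Diamond\delta_z\wedge\bigwedge_{z\notin\mathrm{code}_n(D)}\neg\Diamond\delta_z\Big)$$
is valid in every defining frame. It is therefore a theorem of $T$, and it is true at $w$. So there is an admissible $(n,D)$ such that $w\models\Diamond\delta_z$ iff $z\in\mathrm{code}_n(D)$.

Let $\tau\in D^{<n}$, and take an $R_1$-successor $x$ of $w$ satisfying $\delta_{\mathrm{code}_n(\tau)}$. Then $x\models\neg\beta_{n+1}$, so $x\models\mathsf{link}_n$ by (iv). Hence $x$ has an $R_2$-successor at which $\Phi_{n-1}$ is true and $q_1\dots q_{2n-2}$ spells $\mathrm{code}_{n-1}(\tau)$. By induction and injectivity of the code, $\tau\in Q$.

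Thus $D^{<n}\subseteq Q$, and (1) gives $D\subseteq Q$. By (ii) and (iii), the string spelled by $q_1\dots q_{2n}$ at $w$ belongs to $\mathrm{code}_n(D)$. ∎

**Lemma 10.** Let $L$ be nontrivial and let $\sigma\in Q^{\le n}$. Then some $T\otimes L$-model has a point at which $\Phi_n$ is true and $q_1\dots q_{2n}$ spells $\mathrm{code}_n(\sigma)$.

*Proof.* We apply Lemma 5.

*The first family.* For $k\ge1$ and $\tau\in Q^{\le k}$, a *block of type $(k,\tau)$* is a copy of the honest frame $F_k(Q^{\le k})$ if $k\ge2$, and a single reflexive point if $k=1$. Every block validates $T$, since the reflexive point is a generated subframe of a defining frame. The *intended valuation* of a block is as follows:

- the $p_i$ have the standard valuation, if $k\ge2$;
- $r$ is true at the root only;
- $q_1\dots q_{2k}$ spells $\mathrm{code}_k(\tau)$ at every point;
- all other variables are false.

Start with a block of type $(n,\sigma)$. For each block of type $(k,\tau)$ with $k\ge2$, and each $\tau'\in Q^{<k}$, create a fresh block of type $(k-1,\tau')$. Declare $(e,\rho)$ a *link*, where $e$ is the data point for $\tau'$ in the old block and $\rho$ is the root of the new one. This process terminates, and each point belongs to at most one link. Add one more isolated reflexive point $*$, at which all variables are intended to be false.

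Let $I$ be the set of all these points, and let $v$ be the intended valuation. The family $\mathcal M_1$ consists of the blocks and $*$, with each point as its own colour. To make the colours definable, equip these frames with valuations that name their points.

*The second family.* Since $L$ is nontrivial and closed under substitution, $\neg p\to\blacksquare\neg p\notin L$. So there is an $L$-model $N$ in which $\neg p\wedge\blacklozenge p$ is true somewhere. For each link $(e,\rho)$, take a copy of $N$ and colour it as follows:

- points satisfying $\neg p\wedge\blacklozenge p$ get colour $e$;
- points satisfying $p$ get colour $\rho$;
- all other points get colour $*$.

For each $a\in I$ that is in no link, take a copy of $N$ coloured entirely by $a$. These copies form $\mathcal M_2$, and every colour occurs in it.

*Verification.* Take the model and the map $c$ given by Lemma 5. The profile condition has two consequences.

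First, $c$ is a bounded morphism for $R_1$ onto the disjoint union of the blocks and $*$. So a formula in the language of $T$ is true at $w$ iff it is true at $c(w)$ under the intended valuation.

Second, for each link $(e,\rho)$, every point of colour $e$ has an $R_2$-successor of colour $\rho$, and all its $R_2$-successors have colours in $\{e,\rho,*\}$. Of these three colours, only $\rho$ makes $r$ true.

We show by induction on $k$ that $\Phi_k$ holds at every point whose colour is the root of a block of type $(k,\tau)$. For $k=1$ this is immediate. For $k\ge2$, conjuncts (i)–(iii) follow from the first consequence, using $\tau\in Q^{\le k}$ for (iii).

For (iv), consider an $R_1$-successor $x$ satisfying $\mathsf{data}_{2k}\wedge\neg\beta_{k+1}$. Its colour is the data point $e$ for some $\tau'\in Q^{<k}$. This point is linked to the root $\rho$ of a block of type $(k-1,\tau')$. At every point of colour $\rho$, the formula $r\wedge\Phi_{k-1}$ holds by induction, and $q_1\dots q_{2k-2}$ spells $\mathrm{code}_{k-1}(\tau')$. The second consequence now gives $x\models\mathsf{link}_k$.

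Any point coloured by the root of the initial block is as required. ∎

Let $L$ be nontrivial, let $x$ be a word, and put $n=|x|+1$. Lemmas 9 and 10 give
$$x\in A\iff\Phi_n\wedge\big(q_1\dots q_{2n}=\mathrm{code}_n(1x)\big)\in\mathrm{Sat}(T\otimes L),\tag{3}$$
where the equation abbreviates a conjunction of literals. This is a polynomial-time reduction, and it does not depend on $L$.

## 6. Upper bounds

The next lemma is a form of the known reduction of a fusion to its components [2, 17]. We include a proof to obtain exactly the bound we need.

Let $L_1,L_2$ be unimodal logics. Let $\varphi$ be a bimodal formula of modal depth at most $d$, where $d\ge1$. Introduce a variable $y_\psi$ for each subformula $\psi$. A *type* is an assignment to these variables that respects $\top$, $\neg$ and $\wedge$. We identify it with a conjunction of literals. For a set $S$ of types, put
$$\gamma_i=\Big(\bigvee_{t\in S}t\Big)\wedge\bigwedge_{\Diamond_i\psi\text{ a subformula}}\big(y_{\Diamond_i\psi}\leftrightarrow\Diamond_i y_\psi\big).$$
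Write $\Box_i^{\le\ell}\gamma$ for $\gamma\wedge\Box_i\gamma\wedge\dots\wedge\Box_i^\ell\gamma$.

**Lemma 11.** We have $\varphi\in\mathrm{Sat}(L_1\otimes L_2)$ iff there is a set $S$ of types such that some member of $S$ makes $y_\varphi$ true, and
$$t\wedge\Box_i^{\le d}\gamma_i\in\mathrm{Sat}(L_i)\qquad\text{for all }t\in S\text{ and }i=1,2.$$
Hence $\mathrm{Sat}(L_1\otimes L_2)$ has a guess-and-check algorithm over $\mathrm{Sat}(L_1)$ and $\mathrm{Sat}(L_2)$ that runs in time $2^{\mathrm{poly}}$.

*Proof.* Given an $L_1\otimes L_2$-model of $\varphi$, interpret each $y_\psi$ as $\psi$, and let $S$ be the set of realized types. The two reducts witness the condition.

Conversely, choose $L_i$-models $N_{t,i}$ in which the set $X_{t,i}$ defined by $t\wedge\Box_i^{\le d}\gamma_i$ is nonempty. We build coloured families $\mathcal M_1,\mathcal M_2$. Each colour has a *budget* in $\{-1,\dots,d\}$. A colour with nonnegative budget also has a type in $S$.

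To *expand* a colour $a$ of budget $b\ge1$ and type $t$ *on side $i$*, add a copy of $N_{t,i}$ to $\mathcal M_i$, and give $X_{t,i}$ the colour $a$. For each other point $w$ of the copy, define its budget as the largest $\ell\in\{0,\dots,b-1\}$ with $w\models\Box_i^{\le\ell}\gamma_i$, or as $-1$ if there is none. Group these points by budget and, when the budget is nonnegative, by type. Give each group a fresh colour.

Begin with one colour of budget $d$ whose type makes $y_\varphi$ true, and expand it on both sides. Whenever a fresh colour of positive budget is created on one side, expand it on the other. For a fresh colour of budget at most 0, add to the other side any model of that side's logic, coloured entirely by this colour. Budgets decrease, so the process terminates.

By construction, both families satisfy the following invariant.

> Every point whose colour has nonnegative budget realizes the type of its colour. If a point of $\mathcal M_i$ has a colour of budget $b\ge1$, then it satisfies $\Box_i^{\le b}\gamma_i$, and its successors have colours of budget at least $b-1$.

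Apply Lemma 5, letting $v(a)$ consist of the variables $p$ for which the type of $a$ makes $y_p$ true. For colours of budget $-1$, let $v(a)$ be empty.

We claim that if the budget of $c(w)$ is at least the modal depth of a subformula $\psi$, then $w\models\psi$ iff the type of $c(w)$ makes $y_\psi$ true. The atomic and Boolean steps of the induction are immediate. For $\Diamond_i\psi$, choose a point $w'$ in $\mathcal M_i$ with the same $R_i$-profile as $w$. The invariant applied to $w'$ shows that the type of $c(w)$ makes $y_{\Diamond_i\psi}$ true iff the type of some successor colour makes $y_\psi$ true. By induction, this holds iff $w\models\Diamond_i\psi$.

So $\varphi$ is true at the points of the initial colour. ∎

**Lemma 12.** If $L$ is trivial and consistent, then it is the logic of one or both one-point frames, and $\mathrm{Sat}(L'\otimes L)$ reduces to $\mathrm{Sat}(L')$ for every $L'$.

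*Proof.* Since $p\to\blacksquare p\in L$, each point of the canonical model of $L$ sees at most itself. It therefore generates a one-point $L$-model. The frame of that model validates $L$, because both of its subsets are definable. This proves the first claim, and it shows that $\blacklozenge p\leftrightarrow(p\wedge\blacklozenge\top)\in L$.

Let $g$ be $\top$ if only the reflexive point validates $L$, let it be $\bot$ if only the irreflexive point does, and let it be a fresh variable if both do. Obtain $\varphi^*$ from $\varphi$ by recursively replacing each $\blacklozenge\psi$ with $g\wedge\psi$.

An $L'\otimes L$-model of $\varphi$ gives an $L'$-model of $\varphi^*$ when $g$ is read as $\blacklozenge\top$. Conversely, given an $L'$-model of $\varphi^*$, let $R_2$ be the identity relation on the points satisfying $g$. The frame of $R_2$ validates $L$, and no new sets become definable. So the result is an $L'\otimes L$-model, and it satisfies $\varphi$. ∎

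## 7. Proofs of the theorems

**Proof of Theorem 1.** Take $H$ from Lemma 4. By (C1), choose a $\mathcal C$-complete $B$ and a $\mathcal C^+$-complete $A$ with $\mathrm{pad}(A)\in\mathcal C$. Let $T=T(H,A,B)$.

Part 1 follows from the definition and Proposition 8. Since $\Sigma^p_4\subseteq\mathcal C$, all four languages in Proposition 8 belong to $\mathcal C$. So $\mathrm{Sat}(T)\in\mathcal C$ by (C2), and it is $\mathcal C$-hard by (2). In part 3, hardness is (3), and membership follows from Lemma 11 and (C2). ∎

**Proof of Theorem 2.** Condition 1 implies condition 2 because $\mathrm{Sat}(T)\in\mathcal C$. Condition 2 implies condition 3 by Theorem 1 and (C3). Condition 3 implies condition 1 by Lemma 12, except when $L$ is inconsistent, in which case $\mathrm{Sat}(L'\otimes L)$ is empty. ∎

**Proof of Theorem 3.** The hypothesis provides an incompressible $H$ with $\mathrm{pad}(H),\mathrm{pad}(\overline H)\in\mathrm P$. Use it in place of Lemma 4. The inclusion $\Sigma_4^p\subseteq\mathcal C$ was not needed anywhere else. ∎

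**Global consequence.** The same failure of transfer occurs for global consequence, which corresponds to reasoning with general TBoxes in description logic. Since $T$ extends S4, $\psi$ follows globally from $\varphi$ in $T$ iff $\Box\varphi\to\psi\in T$. In $T\otimes T$, theoremhood is a special case of global consequence. So global consequence can be EXPTIME-complete for both components and 2EXPTIME-hard for their fusion, and likewise for PSPACE and EXPSPACE.

**What remains open.** We do not claim that $T$ is finitely axiomatizable, and it would be interesting to know whether finitely axiomatizable examples exist. We also do not know whether the hypothesis of Theorem 3 can be removed.

## References

1. F. Baader, S. Ghilardi, C. Tinelli. A new combination procedure for the word problem that generalizes fusion decidability results in modal logics. *Information and Computation* 204, 2006.
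2. F. Baader, C. Lutz, H. Sturm, F. Wolter. Fusions of description logics and abstract description systems. *Journal of Artificial Intelligence Research* 16:1–58, 2002.
3. A. Chagrov, M. Zakharyaschev. *Modal Logic*. Oxford University Press, 1997.
4. K. Fine, G. Schurz. Transfer theorems for multimodal logics. In *Logic and Reality*, Oxford University Press, 1996.
5. D. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications*. Elsevier, 2003.
6. J. Halpern, Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54, 1992.
7. E. Hemaspaandra. Complexity transfer for modal logic. *LICS 1994*, 164–173.
8. R. Kannan. Circuit-size lower bounds and non-reducibility to sparse sets. *Information and Control* 55, 1982.
9. R. Kontchakov, D. Shkatov, F. Wolter. Fusions of one-variable first-order modal logics. arXiv:2603.04512, 2026.
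10. M. Kracht, F. Wolter. Properties of independently axiomatizable bimodal logics. *Journal of Symbolic Logic* 56, 1991.
11. A. Kurucz. Combining modal logics. In *Handbook of Modal Logic*, Elsevier, 2007.
12. R. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing* 6, 1977.
13. P. B. Miltersen, N. V. Vinodchandran. Derandomizing Arthur–Merlin games using hitting sets. *Computational Complexity* 14, 2005.
14. B. Przybocki, G. V. Toledo, Y. Zohar. Characterizing sets of theories that can be disjointly combined. *Proceedings of the ACM on Programming Languages* 10 (POPL), Article 10, 2026.
15. E. Spaan. *Complexity of Modal Logics*. PhD thesis, University of Amsterdam, 1993.
16. S. K. Thomason. Independent propositional modal logics. *Studia Logica* 39, 1980.
17. F. Wolter. Fusions of modal logics revisited. In *Advances in Modal Logic*, Volume 1, CSLI Publications, 1998.
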